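\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cg}{\mathring{\mathfrak{g}}}
\newcommand{\Ub}{U_q(\mathfrak{b}^\sigma)}
\newcommand{\xz}{\mathsf{x}_0}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ep}{\epsilon}

\title[Twisted minuscule prefundamental modules]
{A short proof of the realization of twisted minuscule prefundamental modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

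\begin{document}

\begin{abstract}
Jang showed that the minuscule prefundamental modules $L_{s,a}^\pm$ of types $A_{2n-1}^{(2)}$ and $D_{n+1}^{(2)}$ can be realized on a unipotent quantum coordinate ring. We give a short proof of this theorem which treats both types and both signs together. It uses only standard properties of PBW bases and of the Drinfeld generators. It needs no canonical bases, folding, or Kirillov--Reshetikhin modules, and the character formula for these modules becomes a corollary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be an affine Kac--Moody algebra of type $A_{2n-1}^{(2)}$ $(n\ge 3)$ or $D_{n+1}^{(2)}$ $(n\ge 2)$, with nodes $I=\{0,1,\dots,n\}$ numbered as in \cite{Kac}, and let $I_0=I\setminus\{0\}$. Its minuscule node is $s=1$ in the first case and $s=n$ in the second. We write $\Ub$ for the Borel subalgebra of the associated twisted quantum loop algebra over a field $\bk\supset\C(q)$, where $q$ is an indeterminate.

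The prefundamental modules $L_{s,a}^\pm$ are the irreducible modules over the Borel subalgebra whose highest $\ell$-weight is $(1-az)^{\pm1}$ at $s$ and trivial at the other nodes of $I_0$. They are due to Hernandez and Jimbo \cite{HJ} in untwisted types and to Wang \cite{Wan23} in twisted types. For untwisted cominuscule nodes, Jang, Kwon and Park \cite{JKP23,JKP25} realized them on the unipotent quantum coordinate ring $U_q^-(w_s)$ attached to a fundamental translation. Jang \cite{Jang} extended this realization to the two twisted types above.

The action is the following. Let $\theta=\delta-\alpha_0$, let $\xz=F^{\rm up}(\theta)$ be the dual root vector of weight $-\theta$, and let $e_i'$ be Kashiwara's $q$-derivations. For $a\in\bk^\times$, $i\in I_0$ and homogeneous $u\in U_q^-(w_s)$, put
\begin{equation}\label{eq:action}
\begin{gathered}
k_i(u)=q^{(\alpha_i,\wt u)}u,\qquad k_0(u)=q^{-(\theta,\wt u)}u,\qquad e_i^\pm(u)=e_i'(u),\\
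e_0^-(u)=a\,\xz u,\qquad e_0^+(u)=a\,q^{-(\theta,\wt u)}u\,\xz .
\end{gathered}
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{Jang}.

\begin{thm}[{\cite[Theorem 1.1]{Jang}}; Theorems \ref{thm:module}, \ref{thm:irreducible} and \ref{thm:weight} below]\label{thm:main}
For each sign, the operators $k_i$ and $e_i^\pm$ $(i\in I)$ give a representation $\rho_\pm$ of $\Ub$ on $U_q^-(w_s)$, which lies in the category $\mathcal O$. There is $\eta_s\in\C(q)^\times$ such that, for every $a\in\bk^\times$,
\[
\big(U_q^-(w_s),\rho_-\big)\cong L^-_{s,a\eta_s},\qquad
\big(U_q^-(w_s),\rho_+\big)\cong L^+_{s,-a\eta_s},
\]
with $1\in U_q^-(w_s)$ as highest $\ell$-weight vector.
\end{thm}

In \cite{Jang}, the relations for $\rho_-$ come from the braid symmetries of the $q$-boson algebra developed in \cite{JKP25}. Those for $\rho_+$ are checked in each type using dual canonical bases (see also Remark \ref{rem:commutation}). The highest $\ell$-weights are found by expanding an affine root vector in each type. The isomorphisms then follow by comparing characters. This last step is the deepest: it combines the untwisted product formula (see \cite{Lee,Neg}) with Wang's folding theorem \cite{Wan23}, which rests on the theory of twisted Kirillov--Reshetikhin modules. Folding has since been approached through shuffle algebras \cite{NW}.

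Our proof is organized around one identity, \eqref{eq:key}. It says that the $q$-commutator of $e_i'$ with multiplication by $y$ is multiplication by $e_i'(y)$, both for left multiplication and for twisted right multiplication. We use it three times.
\begin{enumerate}
\item[(a)] It reduces the Serre relations involving $e_0$, for both signs, to the vanishing of the same elements of $U_q^-(w_s)$. These vanish because of their weights.
\item[(b)] It shows that a submodule is stable under multiplication by all derivatives of $\xz$. These generate the algebra, and irreducibility follows.
\item[(c)] It determines both highest $\ell$-weights in terms of a single constant. We need not compute this constant, since irreducibility forces it to be non-zero.
\end{enumerate}
Step (c) also explains why the same $\eta_s$ occurs for both signs, a coincidence pointed out in \cite{Jang}.

The operators \eqref{eq:action} are those of \cite{JKP23,JKP25,Jang}. We also take from these papers the reduction of the $\ell$-weight computation to the vectors $1$ and $f_s$. The idea of proving irreducibility first and deducing the character formula appears in the work of Qunell \cite{Qun}, for a dual construction in type $A_n^{(1)}$. None of the results of these four papers is used in our proof.

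Section \ref{sec:roots} collects the root data. Section \ref{sec:ring} derives the properties of $U_q^-(w_s)$ that we need from the PBW theorem. Section \ref{sec:borel} recalls the Borel algebra and carries out step (a), and Section \ref{sec:prefundamental} contains steps (b) and (c).

\section{Root systems and the element $w_s$}\label{sec:roots}

Let $\cg$ be the simple Lie algebra with nodes $I_0$, and let $\mathring\Delta\supset\mathring\Delta_+$ be its roots and positive roots. We normalize the invariant form so that short roots have square length $2$, and put $d_\alpha=(\alpha,\alpha)/2$, $d_i=d_{\alpha_i}$ and $q_i=q^{d_i}$. The root $\theta$ is the highest short root of $\cg$. We have $d_0=d_s=1$, and the Cartan matrix $(a_{ij})$ of $\g$ satisfies
\begin{equation}\label{eq:cartan}
(\theta,\alpha_i)=-a_{0i}=-d_ia_{i0}\qquad(i\in I_0).
\end{equation}
Write $[\mu]_s$ for the coefficient of $\alpha_s$ in $\mu$ and $\hgt\mu$ for the height of $\mu$. Put
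\[
J=I_0\setminus\{s\},\qquad \Phi=\{\beta\in\mathring\Delta_+\mid[\beta]_s>0\}.
\]
Let $w_\circ$ and $w_J$ be the longest elements of the Weyl groups of $I_0$ and $J$. In the usual coordinates, with $\alpha_i=\ep_i-\ep_{i+1}$ for $1\le i<n$, we have $w_\circ=-1$ and the following data.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c||c|c}
 & A_{2n-1}^{(2)},\ s=1 & D_{n+1}^{(2)},\ s=n\\ \hline
\cg & C_n & B_n\\
(\ep_i,\ep_j) & \delta_{ij} & 2\delta_{ij}\\
\alpha_n & 2\ep_n & \ep_n\\
\theta & \ep_1+\ep_2 & \ep_1\\
\hgt\theta & 2n-2 & n\\
\beta\in\Phi\text{ with }[\beta]_s=1 & \ep_1\pm\ep_i\ \ (i>1) & \ep_i\\
\beta\in\Phi\text{ with }[\beta]_s=2 & 2\ep_1 & \ep_i+\ep_j\ \ (i<j)\\
w_J & \ep_1\mapsto\ep_1,\ \ep_i\mapsto-\ep_i\ \ (i>1) & \ep_i\mapsto\ep_{n+1-i}
\end{array}
\]

Let $\lambda_s$ be the $s$-th fundamental weight of $\cg$. The translation $t_{\lambda_s}$ sends $\alpha+k\delta$ to $\alpha+(k-[\alpha]_s)\delta$ for $\alpha\in\mathring\Delta$. The element $w_s$ of the affine Weyl group is defined by $t_{-\lambda_s}=w_s\tau$, where $\tau$ is a diagram automorphism. For a reduced word $(i_1,i_2,\dots)$ we write $\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$.

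\begin{lem}\label{lem:roots}\mbox{}
\begin{enumerate}
\item[\rm(1)] There are $\hgt\theta$ roots $\beta\in\Phi$ with $[\beta]_s=1$. They are short, and $\theta$ is one of them.
\item[\rm(2)] We have $(\beta,\theta)\le[\beta]_s$ for all $\beta\in\Phi\setminus\{\theta\}$.
\item[\rm(3)] We have $w_s=w_\circ w_J$. For any reduced word $(i_1,\dots,i_\ell)$ of $w_s$, we have $\{\beta_1,\dots,\beta_\ell\}=\Phi$ and $\beta_\ell=\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) are read off from the table. The real roots of $\g$ are $\alpha+kd_\alpha\delta$ with $\alpha\in\mathring\Delta$ and $k\in\Z$ \cite[Proposition 6.3]{Kac}, and the table gives $[\alpha]_s\in\{0,\pm d_\alpha\}$. So the positive roots made negative by $t_{\lambda_s}$, or equivalently by $w_s^{-1}$, are exactly those in $\Phi$. The same holds for $(w_\circ w_J)^{-1}=-w_J$. Hence $w_s=w_\circ w_J$ and $\{\beta_1,\dots,\beta_\ell\}=\Phi$. Finally, $\beta_\ell=-w_s(\alpha_{i_\ell})=w_J(\alpha_{i_\ell})$ is positive, so $i_\ell=s$ and $\beta_\ell=w_J(\alpha_s)=\theta$.
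\end{proof}

\section{Quantum groups and the ring $U_q^-(w_s)$}\label{sec:ring}

\subsection{PBW bases}
Let $U=U_q^-(\cg)$ be the $\bk$-algebra generated by elements $f_i$ $(i\in I_0)$ of weight $-\alpha_i$, subject to the quantum Serre relations. The operators $e_i'$ on $U$ are defined by $e_i'(1)=0$, $e_i'(f_j)=\delta_{ij}$ and
\begin{equation}\label{eq:leibniz}
e_i'(uv)=e_i'(u)v+q^{(\alpha_i,\wt u)}u\,e_i'(v).
\end{equation}
There is a non-degenerate symmetric bilinear form on $U$ with $(1,1)=1$ and $(f_iu,v)=(u,e_i'v)$ \cite[Section 3.4]{Kas}. Taking adjoints shows that the $e_i'$ satisfy the quantum Serre relations. Moreover, if $u\neq0$ has weight $-\mu$ and $m=\hgt\mu$, then non-degeneracy gives $j_1,\dots,j_m\in I_0$ with
\begin{equation}\label{eq:descent}
e_{j_m}'\cdots e_{j_1}'(u)=(f_{j_1}\cdots f_{j_m},u)\in\bk^\times .
\end{equation}

Extend a reduced word $(i_1,\dots,i_\ell)$ of $w_s$ to a reduced word $(i_1,\dots,i_N)$ of $w_\circ$. Put $F(\beta_k)=T_{i_1}\cdots T_{i_{k-1}}(f_{i_k})$, where $T_i$ is Lusztig's automorphism $T''_{i,1}$. This is an element of $U$ of weight $-\beta_k$. We use two standard facts \cite[Chapters 38 and 40]{Lu}, \cite{LS}; see also \cite[Section 4]{Ki}.
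\begin{enumerate}
\item[(P1)] The monomials $F(\beta_1)^{c_1}\cdots F(\beta_N)^{c_N}$ form an orthogonal basis of $U$.
\item[(P2)] For $k<l$, the element $F(\beta_l)F(\beta_k)-q^{-(\beta_k,\beta_l)}F(\beta_k)F(\beta_l)$ is a linear combination of such monomials in $F(\beta_{k+1}),\dots,F(\beta_{l-1})$.
\end{enumerate}
The \emph{unipotent quantum coordinate ring} $A=U_q^-(w_s)$ is the span of the monomials $F(\beta_1)^{c_1}\cdots F(\beta_\ell)^{c_\ell}$. It is a subalgebra by (P2). By Lemma \ref{lem:roots}(3), its last generator is $F(\theta)$, and
\[
\xz=F^{\rm up}(\theta)=F(\theta)/(F(\theta),F(\theta)).
\]

\subsection{Derivatives of $\xz$}
Grade $U=\bigoplus_{d\ge0}U_d$ by the number of factors $f_s$, and put $A_d=A\cap U_d$. The degree of $F(\beta_k)$ is $[\beta_k]_s$, which is positive exactly when $k\le\ell$. So by (P1), the ordered monomials in $F(\beta_{\ell+1}),\dots,F(\beta_N)$ form a basis of $U_0$, and multiplication gives isomorphisms
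\begin{equation}\label{eq:factor}
A_d\otimes U_0\xrightarrow{\ \sim\ }U_d .
\end{equation}
Also $A_0=\bk$, and the $F(\beta)$ with $[\beta]_s=1$ form a basis of $A_1$.

Part (1) of the next proposition and the generation of $A$ in degree one are well known. We include their short proofs.

\begin{prop}\label{prop:generation}\mbox{}
\begin{enumerate}
\item[\rm(1)] The algebra $A$ is stable under $e_i'$ for all $i\in I_0$.
\item[\rm(2)] A subalgebra $B\subset A$ which contains $\xz$ and is stable under all $e_i'$ is equal to $A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The left ideal $\mathcal I=\sum_{j\in J}Uf_j$ equals $A\cdot\sum_{j\in J}U_0f_j$ by \eqref{eq:factor}. So it is spanned by the PBW monomials that do not lie in $A$, and (P1) gives $A=\mathcal I^\perp$. Since $f_i\mathcal I\subset\mathcal I$, we get $e_i'(A)\subset A$.

(2) Apply \eqref{eq:descent} to $u=\xz$, with $m=\hgt\theta$. The $m+1$ vectors $e_{j_k}'\cdots e_{j_1}'(\xz)$, $0\le k\le m$, are non-zero, have distinct weights, and lie in $B\cap(A_0\oplus A_1)$. By Lemma \ref{lem:roots}(1), $\dim(A_0\oplus A_1)=m+1$. Hence $A_1\subset B$. For $d\ge1$ we have
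\[
U_d=U_{d-1}U_1=A_{d-1}U_0U_1=A_{d-1}U_1=A_{d-1}A_1U_0 .
\]
Comparing with \eqref{eq:factor} gives $A_d=A_{d-1}A_1$. So $A_1$ generates $A$, and $B=A$.
\end{proof}

For homogeneous $y\in A$, put
\[
D(y)=\xz y-q^{(\theta,\wt y)}y\,\xz .
\]
Then $D(yz)=D(y)z+q^{(\theta,\wt y)}yD(z)$.

\begin{lem}\label{lem:vanishing}
For $i\in I_0$, we have $(e_i')^{1-a_{i0}}(\xz)=0$ and $D^{-a_{0i}}\big(e_i'(\xz)\big)=0$.
\end{lem}

\begin{proof}
The first element lies in $A_0\oplus A_1$, whose weights have square length at most $2$. By \eqref{eq:cartan}, its weight $-\theta+(1-a_{i0})\alpha_i$ has square length $2+2d_i(1-a_{i0})>2$. So it is zero.

Let $A'$ be the unital subalgebra generated by $F(\beta_1),\dots,F(\beta_{\ell-1})$. By (P2) with $l=\ell$, the map $D$ sends these generators into $A'$, so $D(A')\subset A'$. The element $e_i'(\xz)$ lies in $A_0\oplus A_1$ and its weight is not $-\theta$, so it belongs to $A'$. Thus the second element lies in $A'$. Its weight is $-\mu$, where $\mu=(1-a_{0i})\theta-\alpha_i$, and
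\[
(\mu,\theta)=2-a_{0i}>1-a_{0i}\ge[\mu]_s .
\]
By Lemma \ref{lem:roots}(2), every weight $-\nu$ of $A'$ satisfies $(\nu,\theta)\le[\nu]_s$. So this element is zero as well.
\end{proof}

\section{Representations of the Borel algebra}\label{sec:borel}

\subsection{The Borel algebra and prefundamental modules}
Write $\ad_t(X)(Y)=[X,Y]_t=XY-tYX$. The algebra $\Ub$ has generators $e_i,k_i^{\pm1}$ $(i\in I)$ and the following defining relations (cf.~\cite[4.21]{Jan}). The $k_i$ commute, $\prod_i k_i^{a_i}=1$ where $\delta=\sum_i a_i\alpha_i$, and $k_ie_jk_i^{-1}=q^{(\alpha_i,\alpha_j)}e_j$. For $i\ne j$ and $b=-a_{ij}$, we have
\begin{equation}\label{eq:serre}
S_{ij}:=\Big(\prod_{k=0}^{b}\ad_{q_i^{b-2k}}(e_i)\Big)(e_j)=0 .
\end{equation}
This is the usual quantum Serre relation, factored by the $q$-binomial theorem. The factors commute, and the product is unchanged if $q_i$ is replaced by $q_i^{-1}$.

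The Drinfeld generators are indexed by the nodes of $A_{2n-1}$ or $D_{n+1}$. We identify $I_0$ with the set of smallest representatives of the orbits of the diagram involution $\sigma$. The other nodes give nothing new, since $\psi^+_{\sigma(i),m}=(-1)^m\psi^+_{i,m}$. We need the following parts of the Drinfeld presentation and of its identification with the Drinfeld--Jimbo presentation \cite{Bec,Dam12,Dam15}. The relations are also listed in \cite[Section 2.1]{Wan23}; note that $s$ and $\sigma(s)$ are distinct and not adjacent.
\begin{enumerate}
\item[(D1)] For $i\in I_0$ and $m\ge1$, the generator $x^-_{i,m}$ lies in $\Ub$ and has weight $-\alpha_i$ with respect to the $k_j$. We have $\psi^+_{i,0}=k_i$ and $\psi^+_{i,m}=(q_i-q_i^{-1})[e_i,x^-_{i,m}]$.
\item[(D2)] The generator $h=h_{s,1}=k_s^{-1}[e_s,x^-_{s,1}]$ satisfies $[h,x^-_{s,m}]=-(q+q^{-1})x^-_{s,m+1}$.
\item[(D3)] We have $x^-_{s,1}=k_sE$, where $E$ is a $\C(q)$-linear combination of monomials in $e_0,\dots,e_n$ of weight $\delta-\alpha_s$.
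\end{enumerate}
Up to sign, $E$ is the root vector attached to $\delta-\alpha_s$. Its explicit form is not needed.

A $\Ub$-module has \emph{highest $\ell$-weight} $(\Psi_i(z))_{i\in I_0}$ if it is generated by a vector $v\ne0$ with $e_iv=0$ and $\sum_{m\ge0}z^m\psi^+_{i,m}v=\Psi_i(z)v$ for all $i\in I_0$. An irreducible module of this kind is determined up to isomorphism by its highest $\ell$-weight \cite{HJ,Wan23}. By definition, the \emph{prefundamental module} $L^\pm_{s,a}$ is the irreducible one with
\[
\Psi_s(z)=(1-az)^{\pm1},\qquad\Psi_j(z)=1\quad(j\in J).
\]
The category $\mathcal O$ consists of the modules on which the $k_i$ are diagonalizable, with finite-dimensional weight spaces and with weights bounded above by finitely many weights.

\subsection{The two actions on $U_q^-(w_s)$}
For homogeneous $y\in A$, define operators $M^\pm(y)$ on $A$ by
\[
M^-(y)u=yu,\qquad M^+(y)u=q^{(\wt y,\wt u)}uy\qquad(u\text{ homogeneous}).
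\]
Then $e_0^\pm=aM^\pm(\xz)$ and $M^\pm(y)1=y$.

\begin{lem}\label{lem:operators}
For $i\in I_0$ and homogeneous $y,z\in A$, we have
\begin{gather}
\big[e_i',M^\pm(y)\big]_{q^{\mp(\alpha_i,\wt y)}}=M^\pm(e_i'y),\label{eq:key}\\
M^-(y)M^-(z)=M^-(yz),\qquad M^+(y)M^+(z)=q^{(\wt y,\wt z)}M^+(zy),\label{eq:product}\\
\big[M^\pm(\xz),M^\pm(y)\big]_{q^{\mp(\theta,\wt y)}}\in\bk^\times M^\pm(Dy).\label{eq:D}
\end{gather}
\end{lem}

\begin{proof}
For $M^-$, the identity \eqref{eq:key} is the Leibniz rule \eqref{eq:leibniz}. For $M^+$, the same rule gives
\begin{align*}
e_i'M^+(y)u&=q^{(\wt y,\wt u)}e_i'(u)\,y+q^{(\wt y+\alpha_i,\wt u)}u\,e_i'(y)\\
&=q^{-(\alpha_i,\wt y)}M^+(y)e_i'(u)+M^+(e_i'y)u .
\end{align*}
The identities \eqref{eq:product} follow from the definition. They show that the left side of \eqref{eq:D} is $M^-(Dy)$ for the sign $-$, and $-q^{-2(\theta,\wt y)}M^+(Dy)$ for the sign $+$.
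\end{proof}

\begin{thm}\label{thm:module}
The operators \eqref{eq:action} define representations $\rho_\pm$ of $\Ub$ on $A$, and both lie in $\mathcal O$.
\end{thm}

\begin{proof}
The operators preserve $A$ by Proposition \ref{prop:generation}(1). The relations involving the $k_i$ hold because $e_i'$ shifts weights by $\alpha_i$, the operator $e_0^\pm$ shifts them by $-\theta=\alpha_0-\delta$, and $\delta$ is orthogonal to all roots. We have seen that the $e_i'$ satisfy the Serre relations among themselves. It remains to treat $S_{i0}$ and $S_{0i}$ for $i\in I_0$.

Let $b=-a_{i0}$. The weight of $(e_i')^k(\xz)$ has inner product $-d_i(b-2k)$ with $\alpha_i$. So by \eqref{eq:key}, the map $\ad_{q_i^{\pm(b-2k)}}(e_i')$ sends $M^\pm\big((e_i')^k\xz\big)$ to $M^\pm\big((e_i')^{k+1}\xz\big)$. Taking $k=0,\dots,b$ in turn, we find that $S_{i0}$ acts as
\[
aM^\pm\big((e_i')^{1-a_{i0}}\xz\big).
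\]

Now let $b=-a_{0i}$. The identity \eqref{eq:key} for $y=\xz$ can be written as
\[
\big[M^\pm(\xz),e_i'\big]_{q^{\mp b}}=-q^{\mp b}M^\pm(e_i'\xz).
\]
For $k\ge1$, the weight $\alpha_i-k\theta$ of $D^{k-1}e_i'\xz$ has inner product $b-2k$ with $\theta$. So by \eqref{eq:D}, the map $\ad_{q^{\mp(b-2k)}}(M^\pm(\xz))$ sends $M^\pm(D^{k-1}e_i'\xz)$ to a multiple of $M^\pm(D^ke_i'\xz)$. Hence $S_{0i}$ acts as a multiple of
\[
M^\pm\big(D^{-a_{0i}}e_i'\xz\big).
\]
By Lemma \ref{lem:vanishing}, both $S_{i0}$ and $S_{0i}$ act as zero.

Finally, $A$ has finite-dimensional weight spaces, and its weights lie in $\sum_{i\in I_0}\Z_{\le0}\alpha_i$. So both representations lie in $\mathcal O$.
\end{proof}

\section{Identification with the prefundamental modules}\label{sec:prefundamental}

\subsection{Irreducibility}

\begin{thm}\label{thm:irreducible}
The representations $\rho_\pm$ are irreducible.
\end{thm}

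\begin{proof}
Let $V\ne0$ be a submodule. It contains a non-zero homogeneous element, since the $k_i$ separate the weights of $A$. So $1\in V$ by \eqref{eq:descent}.

Let $B$ be the span of the homogeneous $y\in A$ with $M^\pm(y)V\subset V$. It contains $\xz$, it is a subalgebra by \eqref{eq:product}, and it is stable under all $e_i'$ by \eqref{eq:key}. Hence $B=A$ by Proposition \ref{prop:generation}(2). Since $M^\pm(y)1=y$, we have $B\subset V$. Therefore $V=A$.
\end{proof}

\subsection{Highest $\ell$-weights}

\begin{thm}\label{thm:weight}
There is $\eta_s\in\C(q)^\times$, independent of $a$ and of the sign, such that $(A,\rho_\pm)\cong L^\pm_{s,\mp a\eta_s}$, with $1$ as highest $\ell$-weight vector.
\end{thm}

\begin{proof}
For $i\in I_0$ we have $e_i1=0$ and $k_i1=1$. So (D1) gives
\begin{equation}\label{eq:psi}
\psi^+_{i,m}1=(q_i-q_i^{-1})\,e_ix^-_{i,m}1\qquad(m\ge1),
\end{equation}
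where $x^-_{i,m}1$ has weight $-\alpha_i$. For $j\in J$, the algebra $A$ has no non-zero vector of weight $-\alpha_j$, so $\Psi_j(z)=1$. The space of weight $-\alpha_s$ is spanned by $f=f_s$.

We first compute $x^-_{s,1}=k_sE$ on $1$ and $f$. Since $\delta-\alpha_s=\alpha_0+(\theta-\alpha_s)$ and $[\theta]_s=1$, each monomial of $E$ contains $e_0$ exactly once and does not contain $e_s$. Hence
\[
E\in Pe_0+\sum_{j\in J}\Ub\,e_j ,
\]
where $P$ is a polynomial over $\C(q)$ in the $e_j$ $(j\in J)$ of weight $\theta-\alpha_s$. The vector $P\xz$ has weight $-\alpha_s$, so
\[
P\xz=cf
\]
for some $c\in\C(q)$. This constant depends neither on $a$ nor on the sign, because $P$ does not involve $e_0$. The vectors $u=1,f$ are killed by $e_j'$ for all $j\in J$. So \eqref{eq:key} gives
\[
Eu=aPM^\pm(\xz)u=aM^\pm(P\xz)u=ac\,M^\pm(f)u .
\]
Put $\kappa=acq^{-2}$. Applying $k_s$, we obtain
\[
x^-_{s,1}1=\kappa f,\qquad x^-_{s,1}f=\kappa\,q^{-1\pm1}f^2 .
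\]

Since $e_s'(f)=1$ and $e_s'(f^2)=(1+q^{-2})f$, the element $h$ of (D2) satisfies $h1=\kappa$ and
\[
hf=q^2\kappa\big(q^{-1\pm1}(1+q^{-2})-1\big)f=
\begin{cases}
\kappa f&\text{for }\rho_+,\\
\kappa f-(q^2-q^{-2})\kappa f&\text{for }\rho_- .
\end{cases}
\]
Set $\eta_s=(q^{-1}-q^{-3})c$, so that $a\eta_s=(q-q^{-1})\kappa$. As $x^-_{s,m}1\in\bk f$, the relation in (D2) gives, for $m\ge1$,
\[
x^-_{s,m+1}1=-\frac{h-\kappa}{q+q^{-1}}\,x^-_{s,m}1=
\begin{cases}
0&\text{for }\rho_+,\\
a\eta_s\,x^-_{s,m}1&\text{for }\rho_- .
\end{cases}
\]
By \eqref{eq:psi}, we have $\psi^+_{s,1}1=a\eta_s$ for both signs, and
\[
\Psi_s(z)=1+a\eta_sz\quad\text{for }\rho_+,\qquad
\Psi_s(z)=\frac{1}{1-a\eta_sz}\quad\text{for }\rho_- .
\]

By Theorem \ref{thm:irreducible}, $(A,\rho_\pm)$ is the irreducible module with this highest $\ell$-weight. If $\eta_s$ were zero, it would be the one-dimensional trivial module, whereas $\dim A=\infty$. So $\eta_s\ne0$, and $(A,\rho_\pm)\cong L^\pm_{s,\mp a\eta_s}$.
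\end{proof}

This completes the proof of Theorem \ref{thm:main}. Counting PBW monomials now gives the character formula at the minuscule node, which was an input in \cite{Jang}.

\begin{cor}
For $a\in\bk^\times$, we have $\displaystyle{\rm ch}\big(L^\pm_{s,a}\big)=\prod_{\beta\in\Phi}\frac1{1-e^{-\beta}}$.
\end{cor}

\begin{ex}\label{ex:D3}
Let $\g$ be of type $D_3^{(2)}$, so that $s=2$ and $\theta=\alpha_1+\alpha_2$. Then
\[
\xz=\frac{f_1f_2-q^2f_2f_1}{1-q^4},\qquad e_1'(\xz)=f_2,\qquad e_2'(\xz)=0 .
\]
With the choice of sign in \cite[Example 6.6]{Jang}, we have $E=q^{-2}e_1e_0-e_0e_1$. Thus $P=q^{-2}e_1$, $c=q^{-2}$ and $\eta_2=q^{-3}-q^{-5}$, which is the value found there.
\end{ex}

\begin{rem}\label{rem:commutation}
In type $D_{n+1}^{(2)}$, the verification of the relation $S_{01}=0$ for $\rho_+$ in \cite[Theorem 6.7]{Jang} uses the assertion that $\xz$ commutes with $e_1'(\xz)$. This fails already in Example \ref{ex:D3}, where $e_1'(\xz f_2-f_2\xz)=(1-q^2)f_2^2\ne0$. The statement of that theorem is unaffected. The Serre relation needs only the weaker identity $D^2(e_1'\xz)=0$, which is part of Lemma \ref{lem:vanishing}.
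\end{rem}

\begin{thebibliography}{99}

\bibitem{Bec} J.~Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. \textbf{165} (1994), 555--568.

\bibitem{Dam12} I.~Damiani, \emph{Drinfeld realization of affine quantum algebras: the relations}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 661--733.

\bibitem{Dam15} I.~Damiani, \emph{From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. Res. Inst. Math. Sci. \textbf{51} (2015), 131--171.

\bibitem{HJ} D.~Hernandez and M.~Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. \textbf{148} (2012), 1593--1623.

\bibitem{Jang} I.-S.~Jang, \emph{Unipotent quantum coordinate ring and minuscule prefundamental representations: twisted case}, arXiv:2512.02946.

\bibitem{JKP23} I.-S.~Jang, J.-H.~Kwon and E.~Park, \emph{Unipotent quantum coordinate ring and prefundamental representations for types $A_n^{(1)}$ and $D_n^{(1)}$}, Int. Math. Res. Not. IMRN (2023); arXiv:2103.05894.

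\bibitem{JKP25} I.-S.~Jang, J.-H.~Kwon and E.~Park, \emph{Unipotent quantum coordinate ring and cominuscule prefundamental representations}, arXiv:2406.02870.

\bibitem{Jan} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math., vol.~6, Amer. Math. Soc., 1996.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{Kas} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{Ki} Y.~Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. \textbf{52} (2012), 277--331.

\bibitem{Lee} C.-H.~Lee, \emph{Product formula for the limits of normalized characters of Kirillov--Reshetikhin modules}, Int. Math. Res. Not. IMRN (2021).

\bibitem{LS} S.~Levendorski\u{\i} and Y.~Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. \textbf{139} (1991), 141--170.

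\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math., vol.~110, Birkh\"auser, 1993.

\bibitem{Neg} A.~Negu\c{t}, \emph{Category $\mathcal O$ for quantum loop algebras}, arXiv:2501.00724.

\bibitem{NW} A.~Negu\c{t} and K.~Wang, \emph{Folding shuffle algebras and twisted $q$-characters}, arXiv:2606.02471.

\bibitem{Qun} S.~Qunell, \emph{$2$-categorical affine symmetries of quantum enveloping algebras}, arXiv:2502.08039.

\bibitem{Wan23} K.~Wang, \emph{$Q\widetilde Q$-systems for twisted quantum affine algebras}, Comm. Math. Phys. \textbf{400} (2023); arXiv:2204.08773.

\end{thebibliography}

\end{document}
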